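\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand\bbox{\hfill\quad\rule{4pt}{9pt}\bigbreak}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{When no stable set meets every longest directed path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We construct digraphs in which every set of vertices that meets all the longest directed paths includes a large clique.
This disproves a 1983 conjecture of Laborde, Payan and Xuong, and the directed path partition conjecture.
\end{abstract}

\section{Introduction}
Digraphs in this paper are finite and have no loops or parallel edges, and all paths and cycles are directed.
An {\em oriented graph} is a digraph with no cycle of length two. We write $|P|$ for the number of vertices of a path or digraph $P$,
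and $\lambda(G)$ for the maximum of $|P|$ over all paths $P$ of $G$. Two vertices are {\em adjacent} if there is an edge between them
in either direction. A set of vertices is {\em stable} if no two of its members are adjacent, and a {\em clique} if every two are.
Let us call a set of vertices of a non-null digraph a {\em transversal} if it meets every longest path.

By the theorem of Gallai~\cite{gallai} and Roy~\cite{roy}, the vertex set of $G$ is the union of $\lambda(G)$ stable sets.
This would follow by induction if we could always reduce $\lambda$ by deleting a stable set, and in 1983
Laborde, Payan and Xuong~\cite{lpx} proposed that we can:
\begin{thm}\label{lpxconj}
{\bf Conjecture:} Every non-null digraph has a stable transversal.
\end{thm}
This is the case $a=1$ of the {\em directed path partition conjecture} (see~\cite{aardt,bondy}):
\begin{thm}\label{dppc}
{\bf Conjecture:} Let $a,b\ge 1$ be integers, and let $G$ be a digraph with $\lambda(G)=a+b$. Then there is a partition $(A,B)$ of $V(G)$
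with $\lambda(G[A])\le a$ and $\lambda(G[B])\le b$.
\end{thm}
Havet~\cite{havet} proved \ref{lpxconj} for digraphs with no stable set of size three, and both conjectures have been verified for
several generalizations of tournaments~\cite{bny,galeana}. In the other direction, Aldred and Thomassen~\cite{aldred} refuted a strengthening
of the undirected version of \ref{dppc}, the ``path kernel conjecture''; but we know of no earlier counterexample to \ref{lpxconj} or \ref{dppc}.
We will show that they are both false, even for oriented graphs:
\begin{thm}\label{partition}
For all integers $a\ge 1$ and $b\ge 220a$, there is an oriented graph for which \ref{dppc} fails. In particular, there is an oriented graph
with fewer than $50000$ vertices that has no stable transversal.
\end{thm}

Could \ref{lpxconj} be repaired by asking for less? For instance, perhaps there is always a transversal that is the union of a bounded number of stable sets,
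or that includes no long path. Our main result says that there is not:
\begin{thm}\label{main}
For every integer $k\ge 1$ and all sufficiently large $n$, there is an oriented graph $G$ with $\lambda(G)=n$ in which every transversal
includes a clique of size $k+1$.
\end{thm}
Every clique is the vertex set of a path, by R\'edei's theorem~\cite{redei} (we will use this often). So in these digraphs, deleting a set that includes no path
with more than $k$ vertices does not reduce $\lambda$ at all, while \ref{dppc} predicts that we can reduce it by $k$.

Where should one look for such digraphs? The easy cases of \ref{lpxconj} come from labellings of the vertices that advance along the edges.
If $G$ is acyclic, label each vertex with the size of the longest path that ends there; then the vertices with any one label make a stable transversal.
Similarly, suppose that $G$ is strongly connected, has a cycle, and has an {\em $\ell$-ring} for some $\ell\ge 2$, that is, a labelling by integers modulo $\ell$ that increases
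by one along every edge. Then again each label gives a stable transversal.

Rings were used by Seymour~\cite{seymour} to study digraphs in which all cycles have the same length, and two ideas in his paper have counterparts in ours.
The first is that lengths can be controlled by a labelling, and that this control survives when we assemble a digraph from pieces in a suitable way. For instance,
gluing cycles of length four end to end gives a ``chain'' in which every cycle has length four. The second, on which we draw loosely, is that such chains are also where the control
breaks down. He proved, adapting an argument of Seymour and Thomassen~\cite{even}, that the edges of a digraph can be weighted so that every cycle has total
weight one, unless the digraph contains a ``weak double-cycle'', that is, three or more cycles chained together in a circle. (See~\cite{bcs} for the structure of the digraphs that
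can be weighted.)

What matters for us is that a path can cross a chain in either direction, but not in both. In section 2 we use this to build a digraph in which the last vertex of a long path
dictates how the path begins. In section 3 we replace labels by intervals of labels, which allows us to insert this digraph at every level of an acyclic digraph without
making longer paths. That proves \ref{partition}, and in section 4 we iterate the argument to prove \ref{main}. The use of chains to force a choice also resembles the
exclusive-or gadgets in hardness proofs for Hamilton cycles~\cite{gjt} and the switch of Fortune, Hopcroft and Wyllie~\cite{fhw}; and the iteration is in the spirit
of Zykov's construction~\cite{zykov}.

Before we start, let us see that \ref{main} determines exactly what can be forced into a transversal. The ``only if'' half below is the usual argument for kernels.
\begin{thm}\label{acyclic}
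Let $J$ be a digraph. There is a digraph $G$ such that $G[X]$ has a subdigraph isomorphic to $J$ for every transversal $X$, if and only if $J$ is acyclic.
\end{thm}
\Proof
If $J$ is acyclic, it is a subdigraph of every tournament with at least $2^{|J|}$ vertices, since such a tournament has a transitive subtournament with $|J|$ vertices.
So ``if'' follows from \ref{main}. For ``only if'', let $G$ be a non-null digraph, and choose $X\subseteq V(G)$ maximal such that $G[X]$ is acyclic. It is enough to show that $X$ is a transversal.
Let $P$ be a longest path, with first vertex $v$. If $v\notin X$, then $v$ lies in a cycle of $G[X\cup\{v\}]$, and so has an in-neighbour in $X$; and this in-neighbour
belongs to $P$, since $P$ cannot be extended. This proves \ref{acyclic}.~\bbox

\section{Chains of cycles}

We need tournaments that cannot be dominated by a few vertices. The following is a slight variant of a theorem of Erd\H{o}s~\cite{erdos}, with the same proof.
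\begin{thm}\label{tournament}
For all integers $k,d\ge 1$, there is a tournament with at least $k+d+2$ vertices in which every set of $k$ vertices has at least $d+1$ common in-neighbours.
\end{thm}
\Proof
Take a uniformly random tournament with $p$ vertices, and let $q=\lfloor (p-k)/(d+1)\rfloor$. For each set $F$ of $k$ vertices, fix $d+1$ disjoint sets of $q$ vertices outside $F$.
The probability that one of them contains no common in-neighbour of $F$ is at most $(d+1)(1-2^{-k})^q$. Since $p^k(d+1)(1-2^{-k})^q<1$ for large $p$, this proves \ref{tournament}.~\bbox

A {\em $w$-chain} is the digraph with vertices $x_0\LL x_w,y_1\LL y_w,z_1\LL z_w$ that is the union of the $w$ cycles
$$x_{j-1}\rightarrow y_j\rightarrow x_j\rightarrow z_j\rightarrow x_{j-1}\qquad (1\le j\le w).$$
We call $x_0$ its {\em left end} and $x_w$ its {\em right end}, and the other vertices form its {\em interior}. There is one path from the left end to the right end, and one from
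the right end to the left end, and they each have $2w+1$ vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth, dot/.style={circle,fill=black,inner sep=1.5pt}]
\foreach \j in {0,1,2,3} {\node[dot] (x\j) at (2*\j,0) {};}
\foreach \j/\i in {1/0,2/1,3/2} {
\node[dot,label=above:{$y_{\j}$}] (y\j) at (2*\j-1,.7) {};
\node[dot,label=below:{$z_{\j}$}] (z\j) at (2*\j-1,-.7) {};
\draw[->] (x\i)--(y\j); \draw[->] (y\j)--(x\j);
\draw[->] (x\j)--(z\j); \draw[->] (z\j)--(x\i);}
\node at (-.45,0) {$x_0$};
\node at (6.45,0) {$x_3$};
\end{tikzpicture}
\caption{A 3-chain.}\label{fig:chain}
\end{figure}

Here is the main step. It gives a clique $N$ such that, whichever $k$ of its vertices we forbid, some path that starts in $N$ and avoids them is a longest path to its last vertex;
and this remains so if the paths that start outside $N$ are given a head start of $d$.
\begin{thm}\label{selector}
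Let $k,d\ge 1$ be integers. There is an oriented graph $H$ with a clique $N$, with the following property. For every $F\subseteq N$ with $|F|\le k$, there is a path $P$ of $H\setminus F$,
with first vertex in $N$ and last vertex not in $N$, such that every path $Q$ of $H$ with the same last vertex as $P$ satisfies:
\begin{itemize}
\item $|Q|\le |P|$; and
\item $|Q|\le |P|-d$ if the first vertex of $Q$ is not in $N$.
\end{itemize}
When $k=d=1$ we may take $|H|=110$.
\end{thm}
\Proof
Take a tournament as in \ref{tournament}, with vertex set $N$, and let $F_1\LL F_m$ be the subsets of $N$ of size $k$. Thus $m\ge 3$. Let $r=|N|-k-d-1$.
For $1\le i\le m$, choose a set $S_i$ of $d+1$ common in-neighbours of $F_i$, choose a path with vertex set $S_i$, and let $u_i^0$ be its last vertex.
Let $u_i^1\LL u_i^r$ be the members of $N\setminus (F_i\cup S_i)$.

Let $w=k+d$ and $c=m(r+1)$. Take $c$ $w$-chains $L_i^t$ ($1\le i\le m$, $0\le t\le r$), disjoint from each other and from $N$, and arrange them in the circular order
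$$L_1^r\LL L_1^0,\;L_2^r\LL L_2^0,\;\ldots,\;L_m^r\LL L_m^0.$$
From now on a ``chain'' means one of these. Let $H$ consist of the tournament, the chains, and the following edges (see Figure~\ref{fig:row}):
\begin{itemize}
\item from the left end of each chain to the right end of the next chain in the circular order;
\item from $u_i^t$ to the left end of $L_i^t$, for $1\le i\le m$ and $0\le t\le r$;
\item from the right end of $L_i^{t-1}$ to $u_i^t$, for $1\le i\le m$ and $1\le t\le r$;
\item from the right end of $L_i^r$ to the right end of $L_{i+1}^r$, for $1\le i\le m$, where $L_{m+1}^r$ means $L_1^r$.
\end{itemize}
Since $m\ge 3$, $H$ is an oriented graph. Each end of a chain has exactly one out-neighbour outside that chain, and each left end has exactly one in-neighbour outside it.
Interior vertices have no neighbours outside their chain.

When $k=d=1$ we can use the tournament on the integers modulo five with edges from each $i$ to $i+1$ and $i+2$. Then there are $15$ chains, each with seven vertices, and so $|H|=110$.

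\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth, dot/.style={circle,fill=black,inner sep=1.8pt}]
\foreach \t in {0,1,2} {
\draw[line width=3pt,gray!60] (3.5*\t,0)--(3.5*\t+2,0);
\node[dot] (l\t) at (3.5*\t,0) {};
\node[dot] (r\t) at (3.5*\t+2,0) {};
\node at (3.5*\t+1,.4) {$L_i^{\t}$};
\node[dot,label=above:{$u_i^{\t}$}] (u\t) at (3.5*\t-.75,1.2) {};
\draw[->] (u\t)--(l\t);}
\draw[->] (r0)--(u1); \draw[->] (r1)--(u2);
\draw[->] (l1)--(r0); \draw[->] (l2)--(r1);
\node[dot,label=below:{right end of $L_{i+1}^2$}] (n) at (4.5,-1.3) {};
\draw[->] (l0)--(n); \draw[->] (r2)--(n);
\end{tikzpicture}
\caption{The chains with subscript $i$, when $r=2$. The top three vertices belong to $N$.}\label{fig:row}
\end{figure}

Every set $F$ as in the theorem is included in some $F_i$, and by rotating the subscripts we may assume that $F=F_1$. Let us write $S,u^t,L^t$ for $S_1,u_1^t,L_1^t$.
Number the chains $K_1\LL K_c$ in the order displayed above, so that $K_1=L^r$, $K_{r+1}=L^0$ and $K_{r+2}=L_2^r$. Let $e$ be the left end of $K_c$.

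Let $P$ start with the chosen path through $S$, which ends at $u^0$. Then let it cross $L^0,L^1\LL L^r$ in turn from left to right, passing through $u^t$ between $L^{t-1}$ and $L^t$.
Finally let it cross $K_{r+2}\LL K_c$ in turn from right to left. Then $P$ is a path of $H\setminus F$ ending at $e$, and
$$|P|=(d+1)+r+c(2w+1)=|N|-k+c(2w+1).$$
Let $Q$ be any path of $H$ ending at $e$. We must show that $Q$ satisfies the two bullets of the theorem.
\\
\\
(1) {\em We may assume that $Q$ meets the interior of every chain. Moreover, it suffices to show that $|V(Q)\cap N|\le r+d+1$, and that $|V(Q)\cap N|\le r$ if $Q$ starts outside $N$.}
\\
\\
Suppose that $Q$ contains both of the vertices $y_j,z_j$ of some chain. Neither is the last vertex of $Q$, and they each have in-degree and out-degree one; so one of them is the first vertex of $Q$,
since otherwise $Q$ would include a cyc1e. Hence $Q$ has at most $2w+1$ vertices in each chain, except that it may have $2w+2$ in the chain containing its first vertex.
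This proves the second assertion. If $Q$ misses the interior of some chain, then it has at most two vertices in that chain, and so
$$|Q|\le |N|+(c-1)(2w+1)+3=|P|+k+2-2w\le |P|-d,$$
as required. This proves (1).

\bigskip

A {\em visit} to a chain $K$ is a maximal subpath of $Q$ contained in $K$ that meets the interior of $K$. The last vertex of a visit is an end of $K$, because it either equals $e$ or has an out-neighbour outside $K$.
We say the visit is {\em leftward} or {\em rightward} according as this is the left or the right end. The visits occur in some order along $Q$.
\\
\\
(2) {\em There is exactly one visit to each chain, and every visit except possibly the first contains both ends of its chain. If $Q$ has any vertices before the first visit, then they all belong to $N$, and the first visit is rightward.}
\\
\\
A visit that does not contain the first vertex of $Q$ begins at an end of its chain, and so contains both ends. Since every visit contains at least one end, no chain is visited twice; and by (1), every chain is visited.
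Suppose that $Q$ has vertices before the first visit. Then all the visits contain both ends, and so every vertex of $Q$ not in $N$ belongs to a visit. Thus the vertices before the first visit belong to $N$.
Every edge from $N$ to a chain goes to its left end, and so the first visit is rightward. This proves (2).
\\
\\
(3) {\em We may assume that the first visit is rightward.}
\\
\\
Suppose that it is a leftward visit, to $K_h$ say. By (2) it contains the first vertex of $Q$. If $h<c$, then the next vertex of $Q$ after this visit is the right end of $K_{h+1}$. By (2), this vertex belongs to the visit to $K_{h+1}$,
which therefore begins there and is leftward. Repeating the argument, we find that $Q$ consists of leftward visits to $K_h\LL K_c$. Hence $Q$ is disjoint from $N$, and the theorem holds by (1). This proves (3).

\bigskip

By (2) and (3), the right end of every chain belongs to the visit to that chain. So whenever $Q$ enters a chain at its right end, a leftward visit begins there. Consequently:
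\\
\\
(4) {\em If the visit to $K_j$ is leftward, then the remainder of $Q$ consists of leftward visits to $K_{j+1}\LL K_c$.}
\\
\\
If the visit to $K_1$ were leftward, then by (4) all the visits would be leftward, contrary to (3). So the visit to $K_1=L^r$ is rightward. The next vertex of $Q$ is the right end of $K_{r+2}$, and therefore by (4),
the rest of $Q$ consists of leftward visits to $K_{r+2}\LL K_c$. It follows that $L^0\LL L^{r-1}$ are visited before $L^r$, and by (4) again, these visits are rightward.
\\
\\
(5) {\em For $1\le t\le r$, the visit to $L^{t-1}$, the vertex $u^t$, and the visit to $L^t$ occur consecutively in $Q$.}
\\
\\
We use downward induction on $t$. From the inductive hypothesis, the part of $Q$ from the visit to $L^t$ onwards includes no visit to $L^{t-1}$. So the visit to $L^t$ is not the first, and by (2) it begins at the left end of $L^t$.
The preceding vertex of $Q$ is therefore $u^t$. On the other hand, the visit to $L^{t-1}$ finishes at its right end, and so the following vertex of $Q$ is also $u^t$. This proves (5).

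\bigskip

Thus the first visit is to $L^0$, and the vertices of $N$ that occur after it in $Q$ are precisely $u^1\LL u^r$. If no vertex of $Q$ precedes this visit, then $|V(Q)\cap N|=r$, and we are done by (1).
Otherwise, by (2), the vertices that precede it form a path $R$ with $V(R)\subseteq N\setminus\{u^1\LL u^r\}=S\cup F$, and the last vertex of $R$ is $u^0\in S$. There are no edges from $F$ to $S$, and so $V(R)\subseteq S$.
Hence $Q$ starts in $N$ and $|V(Q)\cap N|\le r+d+1$, and again we are done by (1). This proves \ref{selector}.~\bbox

\section{Labelling with intervals}

For integers $p\le q$, let $[p,q]=\{p,p+1\LL q\}$. A {\em grading} of a digraph assigns two integers $\alpha(v),\beta(v)$ to each vertex $v$, in such a way that
$$|P|\le \beta(v)-\alpha(u)+1$$
for all vertices $u,v$ and every path $P$ from $u$ to $v$. One-vertex paths show that $\alpha(v)\le \beta(v)$, and we call $[\alpha(v),\beta(v)]$ the {\em range} of $v$.
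If all the ranges are subsets of $[1,n]$, then no path has more than $n$ vertices. To {\em complete} a graded digraph means to add the edge $uv$ (if it is not already present) for all $u,v$ with $\beta(u)<\alpha(v)$.
After that, any two vertices with disjoint ranges are adjacent.
\begin{thm}\label{complete}
If we complete a graded oriented graph, the result is an oriented graph, and $\alpha,\beta$ form a grading of it.
\end{thm}
\Proof
Let $P$ be a path of the completed digraph. Deleting the new edges from $P$ leaves paths $P_1\LL P_h$ of the original digraph, in order, where $P_i$ is from $u_i$ to $v_i$ say. For $i<h$ we have $\beta(v_i)<\alpha(u_{i+1})$, and so
$$|P_i|\le \beta(v_i)-\alpha(u_i)+1\le \alpha(u_{i+1})-\alpha(u_i).$$
Adding these inequalities to $|P_h|\le \beta(v_h)-\alpha(u_h)+1$ gives $|P|\le \beta(v_h)-\alpha(u_1)+1$. So we still have a grading. In particular, if $uv$ is a new edge, there is no path from $v$ to $u$, and so no new edge is in a cycle.
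This proves \ref{complete}.~\bbox

In this language, \ref{selector} becomes:
\begin{thm}\label{graded}
For all integers $k,d\ge 1$ there exist an integer $s>d$, and a graded oriented graph $M$ with a clique $N$, such that:
\begin{itemize}
\item every range is a subset of $[1,s]$, and the range of each vertex not in $N$ is a subset of $[d+1,s]$; and
\item for every $F\subseteq N$ with $|F|\le k$, there is a path of $M\setminus F$ with $s$ vertices.
\end{itemize}
When $k=d=1$ we may take $s=111$ and $|M|=220$.
\end{thm}
\Proof
Let $H,N$ be as in \ref{selector}, and let $s=|H|+d$. Define $\alpha(v)=1$ for $v\in N$, and $\alpha(v)=d+1$ for the other vertices of $H$. Let $\beta(v)$ be the maximum of $\alpha(u)+|Q|-1$, over all vertices $u$ and all paths $Q$ of $H$ from $u$ to $v$.
This is a grading, and $\beta(v)\le s$ for each $v$. For each $j\in [d+1,s]$, add a new isolated vertex $v_j$ with range $\{j\}$, and let $M$ be obtained by completing the result. By \ref{complete}, $M$ is a graded oriented graph, and it satisfies the first bullet.

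Given $F$, let $P$ be as in \ref{selector}, with last vertex $e$. The two bullets of \ref{selector} imply that $\beta(e)=|P|$; and $\beta(e)\ge d+1$, since $e\notin N$.
So $P$ can be followed by the vertices $v_j$ with $|P|<j\le s$, in order, and this gives a path of $M\setminus F$ with $s$ vertices. The last assertion follows from that of \ref{selector}. This proves \ref{graded}.~\bbox

For each $k,d$, fix a choice of $s,M,N$ as in \ref{graded} (with $s=111$ and $|M|=220$ when $k=d=1$), and write $s(k,d)$ for $s$. We will assemble our digraphs from three kinds of graded oriented graphs, which we call {\em blocks}.
Each block is {\em on} some interval $I$, and has a {\em core}, which is a subset of $I$. For the first two kinds, $I=[p,q]$ can be any interval with $s(k,d)$ members.
\begin{itemize}
\item The {\em forward $(k,d)$-block} on $I$ is a copy of $M$, with $p-1$ added to every value of $\alpha$ and $\beta$. Its core is $[p,p+d-1]$.
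\item The {\em backward $(k,d)$-block} on $I$ is a copy of $M$ with all its edges reversed, and with each range $[\alpha,\beta]$ replaced by $[q+1-\beta,q+1-\alpha]$. (This is again a grading.) Its core is $[q-d+1,q]$.
\item The {\em trivial block} on $I=\{j\}$ has one vertex $t_j$, with range $\{j\}$. Its core is empty.
\end{itemize}
The {\em hub} of a $(k,d)$-block is its copy of the clique $N$, and the hub of a trivial block is empty. Thus, in a block on $I$, all ranges are subsets of $I$, and the range of every vertex outside the hub is disjoint from the core.
Moreover, if we delete at most $k$ vertices from the hub of a $(k,d)$-block on $I$, there is still a path with $|I|$ vertices.

Let $\mathcal{B}$ be a finite set of blocks, each on a subinterval of $[1,n]$, and including the trivial blocks on $\{1\}\LL\{n\}$. The digraph {\em assembled} from $\mathcal{B}$ is obtained by taking their disjoint union and completing it.
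By \ref{complete}, this is an oriented graph $G$ with $\lambda(G)\le n$; and $\lambda(G)=n$, because $\{t_1\LL t_n\}$ is a clique. If we choose blocks on pairwise disjoint intervals, and a path in each of them,
then these paths can be concatenated in the order of the intervals to make a path of $G$.

Now we can prove \ref{partition}, which we restate:
\begin{thm}\label{partition2}
Let $a\ge 1$ and $b\ge 220a$ be integers. There is an oriented graph $G$ with $\lambda(G)=a+b$ such that there is no partition $(A,B)$ of $V(G)$ with $\lambda(G[A])\le a$ and $\lambda(G[B])\le b$.
When $a=1$ and $b=220$ we may take $|G|<50000$, and $G$ has no stable transversal.
\end{thm}
\Proof
Let $n=a+b$, and let $G$ be assembled from all the trivial blocks and all the $(1,1)$-blocks, forward and backward, on subintervals of $[1,n]$. Suppose that $(A,B)$ is such a partition.
Since $\{t_1\LL t_n\}$ is a clique, exactly $a$ of its members are in $A$ and exactly $b$ are in $B$.

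The set $\{i:t_i\in B\}$ is the union of at most $a+1$ intervals, and $b\ge 110(a+1)$, so one of these intervals has at least $110$ members. Since $a\ge 1$, it follows that there is an interval $I\subseteq [1,n]$ with $111$ members,
such that $t_j\in A$ for exactly one $j\in I$, and $j$ is the first or last member of $I$. Let $M$ be the $(1,1)$-block on $I$ with core $\{j\}$, and let $N$ be its hub.

No vertex of $M\setminus N$ is in $A$. For the range of such a vertex is a subset of $I\setminus\{j\}$, and so it is adjacent to all the vertices $t_i$ in $A$; and $A$ includes no clique of size $a+1$.
Also $|A\cap N|\le 1$, since two vertices of $A\cap N$, together with the $a-1$ vertices $t_i\in A$ with $i\notin I$, would make a clique of size $a+1$.
Consequently there is a path of $M$ with $111$ vertices, all in $B$. Concatenating it with the $b-110$ vertices $t_i\in B$ with $i\notin I$ gives a path of $G[B]$ with $b+1$ vertices, a contradiction.

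When $a=1$ and $b=220$, there are $221$ trivial blocks and $222$ others, and so $|G|=221+222\cdot 220=49061$. A stable transversal and its complement would be a partition of the kind just excluded. This proves \ref{partition2}.~\bbox

\section{Transversals include large cliques}

In the last proof, with $a=1$, we found a longest path whose vertices were all adjacent to one given vertex of $A$, except for some hub vertices that were not in $A$. For \ref{main} we need to do the same with a clique in place of the one vertex.
The ranges of its members might be anywhere in $[1,n]$, and we have to cover them all by cores.

Fix $k\ge 1$. A {\em tiling} of $[1,n]$ is a set of blocks, each either trivial or a $(k,d)$-block for some $d$, whose intervals form a partition of $[1,n]$.
Define $d_0=1$ and $d_{i+1}=s(k,d_i)$ for $i\ge 0$. Thus $d_0<d_1<\cdots$.
\begin{thm}\label{tiling}
Let $h\ge 0$ and $n\ge 2(h+1)d_h$ be integers, and let $U\subseteq [1,n]$ with $|U|\le h$. Then there is a tiling of $[1,n]$, by blocks on intervals each with at most $d_h$ members, such that $U$ is included in the union of their cores.
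\end{thm}
\Proof
There are $h+1$ disjoint subintervals of $[1,n]$ each with $2d_h$ members, and one of them is disjoint from $U$; let it be $[c-d_h+1,c+d_h]$. First we tile $[1,c]$, working from left to right.
Suppose that $p\le c$ is the least integer not yet covered. If $p\notin U$, we use the trivial block on $\{p\}$.

If $p\in U$, then $p\le c-d_h$. The $h$ intervals $[p+d_i,p+d_{i+1}-1]$ ($0\le i<h$) are pairwise disjoint and do not contain $p$, and $|U\setminus\{p\}|<h$. So we may choose $i<h$ such that $[p+d_i,p+d_{i+1}-1]$ is disjoint from $U$.
We use the forward $(k,d_i)$-block on $I=[p,p+d_{i+1}-1]$. Then $|I|\le d_h$, and so $I\subseteq [1,c]$; and the core $[p,p+d_i-1]$ includes $U\cap I$.

This process tiles $[1,c]$. Symmetrically, we tile $[c+1,n]$ from right to left, using trivial blocks and backward blocks. This proves \ref{tiling}.~\bbox

We deduce \ref{main}, which we restate:
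\begin{thm}\label{main2}
For every integer $k\ge 1$ and all sufficiently large $n$, there is an oriented graph $G$ with $\lambda(G)=n$ in which every transversal includes a clique of size $k+1$.
\end{thm}
\Proof
Define $h_0=0$ and $h_{i+1}=h_i+d_{h_i}$ for $0\le i\le k$, and let $n\ge 2(h_k+1)d_{h_k}$. Let $G$ be assembled from all the trivial blocks and all the $(k,d)$-blocks, for all $d$, on subintervals of $[1,n]$.
(There are only finitely many, since $s(k,d)>d$.) Then $G$ is an oriented graph with $\lambda(G)=n$. Suppose that $X$ is a transversal that includes no clique of size $k+1$.
\\
\\
(1) {\em For $0\le i\le k+1$ there is a clique $C\subseteq X$ with $|C|=i$, such that the union of the ranges of its members has cardinality at most $h_i$.}
\\
\\
This is true when $i=0$. Suppose that $C$ satisfies it for some $i\le k$, and let $U$ be the union of the ranges of the members of $C$. Choose a tiling as in \ref{tiling}, with $h=h_i$.
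Each hub is a clique, and so contains at most $k$ members of $X$. Hence, for each block of the tiling, on an interval $I$ say, there is a path in the block with $|I|$ vertices that contains no vertex of $X$ from the hub.
Concatenating these paths gives a path of $G$ with $n$ vertices.

Since $X$ is a transversal, some vertex $v$ of this path is in $X$. Let $v$ belong to the block of the tiling on the interval $I$. Then $v$ is not in the hub of this block, and so its range is a subset of $I$ disjoint from the core.
But the core includes $U\cap I$, and so the range of $v$ is disjoint from $U$. Consequently $v\notin C$, and $v$ is adjacent to every member of $C$. Since the range of $v$ has cardinality at most $|I|\le d_{h_i}$,
the clique $C\cup\{v\}$ satisfies the claim for $i+1$. This proves (1).

\bigskip

Taking $i=k+1$ in (1) gives a contradiction. This proves \ref{main2}.~\bbox

\section{More about path partitions}

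Our construction leaves three questions unanswered.

First, the digraphs we have built are far from strongly connected, since no edge added by completion belongs to a cycle. Does \ref{lpxconj} hold for strongly connected digraphs?

Second, we do not know whether \ref{dppc} holds when $a=b$. The proof of \ref{partition2} needs a long run of consecutive vertices $t_i$ on the same side of the partition, and when $a=b$ the two sides may alternate.
(We have not tried to optimize the constant $220$.)

Third, our results say nothing about the path partition conjecture for undirected graphs (see~\cite{frick}), which is \ref{dppc} for digraphs in which the reverse of every edge is an edge. In such a digraph every maximal stable set is a transversal,
so the case $a=1$ is true. The difference shows already in \ref{selector}, where it is essential that there are no edges from $F_i$ back to $S_i$.

\end{document}
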